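\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\Yf}{Y^{\mathrm{free}}}
\newcommand{\Yg}{Y^{\mathrm G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
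\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imm}{Im}

\title[The Spectrum of Wiener Chaos Matrices]{Gaussian Approximation of the Spectrum of Wiener Chaos Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a Hermitian $d\times d$ matrix whose entries belong to a finite sum of Wiener chaoses. We prove quantitative Gaussian approximation theorems for its spectrum in which $d$ enters only through $\log d$, or not at all. The standing assumption is that one explicit parameter, which measures how evenly the randomness is spread over the entries, is small. We bound the Hausdorff distance between the spectrum of $Y$ and that of the Gaussian matrix with the same covariance. The bound is linear in the norms of the matrix contractions of the kernels, and this order is optimal. For a single chaos, the optimal rate of convergence of the spectral moments is the maximum of a third and a fourth cumulant, which yields a fourth moment theorem for the semicircle law. Outside the Gaussian regime we bound $\norm Y$ with the sharp leading constant. We also show that the whole spectrum is determined, to any fixed accuracy, by test vectors whose polynomial degree does not depend on $d$. The main observation is that bosonic creation operators with matrix coefficients nearly satisfy the free relations on states of moderate degree.
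\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main results and proof strategy}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\fH$. The Gaussian approximation of a vector of multiple Wiener--It\^o integrals is well understood when the number of components is fixed. For components of equal order, Chen, Chen and Liu \cite{CCL} showed that the optimal rate, in Sobolev norms and in the usual probability metrics, is the maximum of the third and fourth cumulants. Their constants depend on the number of components.

Many chaos vectors of interest are large random matrices, and the object one wants to approximate is the spectrum. Closeness of joint laws is too strong a requirement for this purpose. A $d\times d$ Wishart matrix with $m$ degrees of freedom is close to a Gaussian matrix in total variation only when $m\gg d^3$ \cite{BDER,JL}, whereas the spectra are close as soon as $m\gg d$. This paper develops a Gaussian approximation theory for the spectrum of an arbitrary matrix of Wiener polynomials, with mixed chaos orders allowed.

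Let $M_d$ be the algebra of complex $d\times d$ matrices, with operator norm $\norm\cdot$ and normalized trace $\tr=d^{-1}\Tr$. Fix $q\ge1$ and consider
\begin{equation}\label{eq:Y}
Y=\sum_{k=0}^q I_k(f_k),\qquad f_k\in M_d\otimes\fH^{\odot k}.
\end{equation}
In an orthonormal basis $(e_i)$ of $\fH$, the kernel $f_k$ has coordinates $f_k[\bi]\in M_d$, where $\bi=(i_1,\dots,i_k)$. We assume that these matrices are Hermitian.

Thus $f_k$ is an array with a row index $\alpha$, a column index $\beta$ and $k$ further indices, which we call \emph{legs}. Dividing the indices into two groups turns the array into a matrix, called a \emph{flattening}. We denote its operator norm by listing the two groups in a subscript. Set
\begin{equation}\label{eq:param}
\sigma_{r,s}:=\frac{(r+s)!}{\sqrt{r!\,s!}}\,\norm{f_{r+s}}_{(\alpha,\bi\,|\,\beta,\bj)}\quad(|\bi|=r,\ |\bj|=s),
\qquad
v:=\max_{1\le k\le q}\ \max_{|\bj|\ge1}\norm{f_k}_{(\alpha,\beta,\bi\,|\,\bj)},
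\end{equation}
and
\[
\sigma:=\max_{r+s\le q}\sigma_{r,s},\qquad
R:=\max_{r,s\ge1}\sigma_{r,s},\qquad
L_d:=\log(3d),\qquad
\widehat v:=v\,L_d^{q/2},
\]
with $R=0$ if $q=1$.

The number $\sigma_{k,0}=\sigma_{0,k}=\norm{\E[I_k(f_k)^2]}^{1/2}$ is the standard deviation of the $k$-th component. The numbers $\sigma_{r,s}$ with $r,s\ge1$ are the matrix counterparts of the contraction norms in the Fourth Moment Theorem. The parameter $v$ is small when the randomness is spread over many entries. For $q=1$, $v^2$ is the norm of the covariance matrix of the entries. In the examples below, $v/\sigma$ is a negative power of $d$.

One more quantity measures the overlap between different orders:
\[
\Theta:=\max_{1\le k<l\le q}\ \sup_{b\in M_d,\ \norm b\le1}\norm{\E[K^*K]}^{1/2},
\qquad K:=J_{l-k}\bigl(I_k(f_k)\,b\,I_l(f_l)\bigr),
\]
where $J_n$ is the projection on the $n$-th chaos. If $Y-\E Y$ belongs to a single chaos, then $\Theta=0$.

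Let $\Yg=f_0+\sum_iA_ig_i$ be the Hermitian Gaussian matrix whose entries have the same mean and covariance as those of $Y$. Here the $A_i$ are Hermitian and the $g_i$ are independent standard Gaussian variables. Let $\Yf=f_0\otimes1+\sum_iA_i\otimes s_i$ be the deterministic operator obtained by replacing the $g_i$ with free semicircular elements. We write $\spec$ for the spectrum and $d_{\mathrm H}$ for the Hausdorff distance.

\begin{theorem}\label{thm:main}
If $\widehat v\le\sigma$, then
\[
\E\,d_{\mathrm H}(\spec Y,\spec\Yf)
\le C_q\Bigl\{R+\sigma\Bigl(\frac{\Theta}{\sigma^2}\Bigr)^{1/8}
+\sigma\Bigl(\frac{\widehat v}{\sigma}\Bigr)^{1/(2q+8)}\Bigr\},
\]
where $C_q$ depends only on $q$. The same bound holds for $\E\,d_{\mathrm H}(\spec Y,\spec\Yg)$, under any coupling of $Y$ and $\Yg$.
\end{theorem}

This controls every eigenvalue, so it locates all edges and gaps and excludes outliers. For the spectral distribution we obtain a two-sided estimate of the same form as in \cite{CCL}, with no dependence on $d$. For $Y=I_q(f)$, set
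\[
\Delta_3:=\sup_{\norm{b_i}\le1}\bigl|\E\tr(b_1Yb_2Yb_3Y)\bigr|,\qquad
\Delta_4:=\bigl|\E\tr Y^4-2\tr\bigl((\E Y^2)^2\bigr)\bigr|,
\]
and $M(Y):=\max\{\Delta_3,\Delta_4\}$. Let $\tau$ be the natural normalized trace of the free model, and let
\[
d_k(Y):=\max_{j\le k}\ \sup_{\norm{b_i}\le1}
\bigl|\E\tr(b_1Y\cdots b_jY)-\tau(b_1\Yf\cdots b_j\Yf)\bigr|.
\]

\begin{theorem}\label{thm:moments}
Let $Y=I_q(f)$ with $\sigma\le1$, and let $k\ge4$. Then
\[
M(Y)\le d_k(Y)\le C_{q,k}\bigl(M(Y)+v^2\bigr),
\qquad
\Delta_3\le C_q(\Delta_4+v^2)^{1/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:fourth}
Let $Y_n=I_q(f_n)$ be Hermitian matrices of arbitrary sizes such that $\E Y_n^2$ is the identity, $\sigma$ stays bounded and $v\to0$. The mean spectral distribution of $Y_n$ converges to the semicircle law if and only if $\E\tr Y_n^4\to2$.
\end{corollary}

The next two theorems do not assume that $R$ or $\Theta$ is small.

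\begin{theorem}\label{thm:norm}
For every integer $p\ge1$,
\[
\bigl(\E\norm Y^{2p}\bigr)^{1/(2p)}
\le d^{1/(2p)}\Bigl(\sum_{r+s\le q}\sigma_{r,s}+C_q\,v\,p^{q/2}\Bigr).
\]
In particular, $\E\norm Y\le(1+\varepsilon)\sum_{r+s\le q}\sigma_{r,s}+C_q\varepsilon^{-q/2}\,\widehat v$ for $0<\varepsilon\le1$.
\end{theorem}

Say that a $\C^d$-valued random vector has \emph{degree at most $N$} if its entries lie in the sum of the chaoses of orders $0,\dots,N$. Define
\begin{equation}\label{eq:rho}
\varrho_N(\lambda):=\inf\Bigl\{\bigl(\E|(Y-\lambda)\psi|^2\bigr)^{1/2}:\ \deg\psi\le N,\ \E|\psi|^2=1\Bigr\}.
\end{equation}
This is the least singular value of a deterministic matrix built directly from the kernels; see \eqref{eq:YOp} and \eqref{eq:level}. Let $\Lambda:=2\sum_{r+s\le q}\sigma_{r,s}$. By Theorem~\ref{thm:norm}, $[-\Lambda,\Lambda]$ contains $\spec Y$ with high probability when $\widehat v\ll\sigma$.

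\begin{theorem}\label{thm:general}
For every $q$ and $\varepsilon>0$ there are constants $K$ and $C$, depending only on $q$ and $\varepsilon$, such that $Cv\,L_d^{\,C}\le\sigma$ implies
\[
\E\sup_{|\lambda|\le\Lambda}\bigl|\dist(\lambda,\spec Y)-\varrho_K(\lambda)\bigr|\le\varepsilon\sigma .
\]
\end{theorem}

The point is that $K$ does not depend on $d$. Up to an error $\varepsilon\sigma$, the whole spectrum, outliers included, is determined by contractions of a bounded number of copies of the kernels.

We test these results on two examples. Let $W$ be a $d\times m$ standard Gaussian matrix with $d\le m$, and let $Y=(WW^{\mathsf T}-m)/\sqrt{md}$. Then
\[
\sigma_{2,0}=\sigma_{0,2}=\sqrt{1+1/d},\qquad R=\sigma_{1,1}=\frac{d+1}{\sqrt{md}},\qquad v\le Cd^{-1/2}.
\]
If $d\to\infty$ and $d/m\to y\in(0,1]$, the spectrum tends to the Marchenko--Pastur interval $[-2+\sqrt y,2+\sqrt y]$. Hence the leading term of Theorem~\ref{thm:norm} is attained, and the linear dependence on $R$ in Theorem~\ref{thm:main} cannot be improved. The power $L_d^{q/2}$ in Theorem~\ref{thm:norm} is also optimal, as one sees from a diagonal matrix with independent entries $H_q(g_\alpha)$, where $H_q$ is the Hermite polynomial.

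For an example of higher degree, take independent standard Gaussian vectors $x_\alpha^t\in\mathbb R^m$, with $\alpha\le d$ and $t\le n$, and set
\[
Y_{\alpha\beta}=\mathbf 1_{\{\alpha\ne\beta\}}(dm^n)^{-1/2}\prod_{t=1}^n\ip{x^t_\alpha}{x^t_\beta}.
\]
The kernel is nonnegative, so dropping the condition $\alpha\neq\beta$ only increases its flattening norms. Before symmetrization, each squared flattening norm is then $(dm^n)^{-1}$ times the product of the ranges of the summation variables that occur on one side only. This gives $v^2\le C_n(m^{-1}+d^{-1})$ and $R^2\le C_n(dm^{-n}+m^{-1}+d^{-1})$. So $\spec Y\to[-2,2]$ whenever $1\ll d\ll m^n$. Models of this kind were previously treated by dedicated moment computations; see \cite{AHH}.

The exponents $1/8$ and $1/(2q+8)$ in Theorem~\ref{thm:main} are not claimed to be optimal. In Theorem~\ref{thm:general}, the power of $L_d$ that we obtain depends on $\varepsilon$.

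The proofs have three steps. First, we view $Y$ as an operator on $L^2(\Omega;\C^d)$ and write it in terms of creation and annihilation operators. When a product of two such operators is put in normal order, one term is the one that would appear for free variables. In every other term an annihilation leg has passed a creation leg. We show that each such term has a kernel of norm $O(v^2)$, so it is negligible on vectors of polylogarithmic degree. Theorem~\ref{thm:norm} follows at once.

Second, we show that $\dist(\lambda,\spec Y)$ is close to $\varrho_N(\lambda)$ when $N$ is a large multiple of $\log d$. This uses Chebyshev polynomials in one direction and hypercontractivity in the other, and it makes the remaining problem deterministic.

Third, we analyze $\varrho_N$. In the Gaussian regime, the creation part of $Y$ approximately satisfies the relation that defines $\Yf$, and we prove that the spectrum is stable under such a perturbation. In general, we average over the number operator and use the fact that level-preserving operators of bounded degree form an approximate algebra. This reduces the degree from $\log d$ to a constant.

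\subsection{Related literature}

The Fourth Moment Theorem is due to Nualart and Peccati \cite{NuP}, and its multidimensional form to Peccati and Tudor \cite{PT}. Optimal scalar rates were found in \cite{BBNP,NP15}. Building on the superconvergence theorem of Herry, Malicet and Poly \cite{HMP}, they were extended to densities in \cite{ENP} and to vectors in \cite{CCL}. Nourdin and Zheng \cite{NZ} applied the Malliavin--Stein method to the joint law of the entries of correlated Wishart matrices. The fourth moment theorem for Wigner integrals was proved by Kemp, Nourdin, Peccati and Speicher \cite{KNPS}; see \cite{CL} for sums of Wigner chaoses. Corollary~\ref{cor:fourth} has a free conclusion, but it concerns classical multiple integrals.

The closest earlier results come from matrix concentration. For $q=1$, Bandeira, Boedihardjo and van Handel \cite{BBvH}, following ideas of \cite{HT,Tr}, proved that a Gaussian matrix with small $v$ has its spectrum near that of $\Yf$. The two-sided statement is in \cite{BCSvH}. The parameter $v$, and the principle that it controls crossings, come from \cite{BBvH}. Brailovskaya and van Handel \cite{BvH} extended this theory to sums of independent matrices. These works also cover noncommutative polynomials in such matrices, through linearization.

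For a general chaos, the flattenings in \eqref{eq:param} were used by Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH}; the first family goes back to Haagerup and Pisier \cite{HP}. The inequalities of \cite{BLNvH} estimate $\E\norm Y$ up to a factor depending on $q$, with a larger power of $\log d$ in front of $v$. They do not identify the leading constant or locate the spectrum. To our knowledge, the four theorems above are new for $q\ge2$. We make no claim of priority for $q=1$.

Several tools are adapted from operator algebras. Bounding a Wick product term by term is the method of Bo\.zejko \cite{Bo} for $q$-Gaussian variables, and Theorem~\ref{thm:norm} has the form of Buchholz's operator-valued Haagerup inequality \cite{Bu}. The factorization in Section~\ref{sec:stability} is the one behind Lehner's formula \cite{Le}. The averaging argument in Proposition~\ref{prop:degree} is a quantitative form of the uniqueness proofs for Cuntz and Toeplitz algebras \cite{Cu,Pim}.

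Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:wick} contains the estimates for Wick operators. Section~\ref{sec:spectra} relates spectra to test vectors of finite degree. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Ja,NP12} for background on Wiener chaos. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $q$, and $N\geq1$ is an integer. The parameters $\sigma$ and $v$ are used only as upper bounds for the norms in \eqref{eq:param}. All arrays are square summable. The identities below are finite algebra when $\dim\fH<\infty$, and they extend by continuity.

Let $\cH=L^2(\Omega;\C^d)=\bigoplus_{j\geq0}\cH_j$ be the chaos decomposition, and let $\Pi_N$ be the projection on $\cH_0\oplus\dots\oplus\cH_N$. We call $\cH_j$ the $j$-th \emph{level} and identify it with $\C^d\otimes\fH^{\odot j}$ through $I_j/\sqrt{j!}$. Let $a_i$ be the Malliavin derivative in the direction $e_i$. On $\cH_j$, its adjoint is $a_i^*=\sqrt{j+1}\,\Sym(e_i\otimes\cdot)$. On vectors of finite degree,
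\[
[a_i,a_j]=0,\qquad [a_i,a_j^*]=\delta_{ij},\qquad X(e_i)=a_i+a_i^*.
\]
We write $a_\bi=a_{i_1}\cdots a_{i_r}$.

A \emph{kernel} $T$ is an array with a row index, a column index and finitely many legs. The row and column indices may range over arbitrary countable sets. Let $\sigma(T)$ be the largest norm of a flattening that separates the row index from the column index. Let $v(T)$ be the largest norm of a flattening in which one group is a nonempty set of legs, with $v(T)=0$ if there are no legs. Averaging over permutations of the legs increases neither quantity.

A kernel has \emph{type} $(r,s)$ if its legs are divided into $r$ outgoing legs $\bi$ and $s$ incoming legs $\bj$, and it is symmetric in each group. We then identify $T$ with its flattening $(\alpha,\bi\,|\,\beta,\bj)$, which defines $\norm T$ and $T^*$. Set
\[
\Op(T):=\frac1{\sqrt{r!\,s!}}\sum_{\bi,\bj}T[\bi,\bj]\,a_\bi^*a_\bj ,
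\]
so that $\Op(T)^*=\Op(T^*)$. By the product formula, multiplication by $Y$ is the operator
\begin{equation}\label{eq:YOp}
Y=\sum_{r+s\le q}\Op(T_{r,s}),\qquad
T_{r,s}:=\frac{(r+s)!}{\sqrt{r!\,s!}}\,f_{r+s},\qquad \norm{T_{r,s}}=\sigma_{r,s}.
\end{equation}
The operator $\Op(T)$ vanishes on $\cH_j$ for $j<s$. For $j\ge s$,
\begin{equation}\label{eq:level}
\Op(T)\big|_{\cH_j}=\binom js^{1/2}\binom{j-s+r}r^{1/2}\Sym(T\otimes1).
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
\norm{\Op(T)\Pi_N}\le C_{r,s}\,N^{(r+s)/2}\norm T.
\end{equation}

Let $S$ and $T$ have types $(r,s)$ and $(r',s')$. Define $S\otimes_lT$ by summing the column index of $S$ against the row index of $T$, summing $l$ incoming legs of $S$ against $l$ outgoing legs of $T$, and symmetrizing within each group. The commutation relations give
\begin{equation}\label{eq:wick}
\Op(S)\Op(T)=\sum_{l=0}^{s\wedge r'}c_l\,\Op(S\otimes_lT).
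\end{equation}
The coefficients $c_l$ depend only on $l$ and the types, and $c_l=1$ if $l=s=r'$. We call the term $l=s\wedge r'$ \emph{leading} and all other terms \emph{crossing}.

We use two standard inequalities. Hypercontractivity \cite{Ja} gives
\begin{equation}\label{eq:hyper}
\norm\psi_{L^p}\le(p-1)^{N/2}\norm\psi_{L^2},\qquad \psi\in\Pi_N\cH,\quad p\ge2.
\end{equation}
The Gaussian Poincar\'e inequality in $L^p$ \cite{Pi} states that, with $D$ the Malliavin derivative,
\begin{equation}\label{eq:poincare}
\norm{F-\E F}_{L^p}\le C\sqrt p\,\bigl\lVert\norm{DF}_\fH\bigr\rVert_{L^p},\qquad p\ge2 .
\end{equation}

Finally, let $\ell_i$ be the creation operators on a full Fock space $\Phi$, so that $\ell_i^*\ell_j=\delta_{ij}$ and $s_i=\ell_i+\ell_i^*$. With $\ell:=\sum_iA_i\otimes\ell_i$, we have $\Yf=f_0+\ell+\ell^*$ and
\[
\ell^*b\,\ell=\eta(b):=\sum_iA_ibA_i=\E\bigl[(Y-\E Y)\,b\,(Y-\E Y)\bigr],\qquad b\in M_d .
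\]
The map $\eta$ is positive, and its norm is $\norm{\eta(1)}\le q\sigma^2$. For $\Imm z>0$, let $G(z)\in M_d$ be the compression of $(z-\Yf)^{-1}$ to the vacuum of $\Phi$. The Schur complement formula gives the Dyson equation \cite{HT}
\begin{equation}\label{eq:dyson}
G(z)^{-1}=z-f_0-\eta(G(z)).
\end{equation}

\section{Contraction estimates for Wick operators}\label{sec:wick}

\subsection{Leading and crossing terms}

\begin{lemma}\label{lem:contract}
Let $S$ and $T$ be kernels.
\begin{enumerate}
\item[(a)] Let $U$ be obtained by summing the column index of $S$ against the row index of $T$, and any number of legs of $S$ against legs of $T$. Then
\[
\sigma(U)\le\sigma(S)\sigma(T),\qquad v(U)\le\max\{v(S)\sigma(T),\sigma(S)v(T)\}.
\]
\item[(b)] Every crossing term in \eqref{eq:wick} satisfies $\norm{S\otimes_lT}\le v(S)v(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $U[\alpha,\beta,\bi,\bj]=\sum_{\gamma,\bl}S[\alpha,\gamma,\bl,\bi]\,T[\gamma,\beta,\bl,\bj]$, and split the legs as $\bi=(\bi_1,\bi_2)$ and $\bj=(\bj_1,\bj_2)$.

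The flattening $(\alpha,\bi_1,\bj_1\,|\,\beta,\bi_2,\bj_2)$ of $U$ is the product of two operators. They are the flattening $(\alpha,\bi_1\,|\,\gamma,\bl,\bi_2)$ of $S$ and the flattening $(\gamma,\bl,\bj_1\,|\,\beta,\bj_2)$ of $T$, each tensored with an identity. This proves the first bound.

For the second, regard $U$ as an operator with input $(\bi_1,\bj_1)$, where $\bi_1$ is nonempty, say. First apply $S$ with input $\bi_1$; this has norm at most $v(S)$. Then apply $T$ with input $(\gamma,\bl,\bj_1)$; this has norm at most $\sigma(T)$.

(b) We may ignore the symmetrization. Since the term is crossing, $S$ keeps a nonempty set $\bj$ of incoming legs, and $T$ keeps a nonempty set $\bi'$ of outgoing legs. Let $\bi$ be the outgoing legs of $S$ and $\bj'$ the incoming legs of $T$. Pair $S\otimes_lT$ with unit vectors $u[\alpha,\bi,\bi']$ and $w[\beta,\bj,\bj']$. The result is
\[
\sum_{\alpha,\beta,\gamma,\bi,\bl,\bj'}
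\Bigl(\sum_{\bj}S[\alpha,\gamma,\bi,\bl,\bj]\,w[\beta,\bj,\bj']\Bigr)
\Bigl(\sum_{\bi'}T[\gamma,\beta,\bl,\bi',\bj']\,u[\alpha,\bi,\bi']\Bigr).
\]
As arrays in the outer summation variables, the two factors have $\ell^2$ norms at most $v(S)$ and $v(T)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

This lemma removes the factor $N^{(r+s)/2}$ from the main term of \eqref{eq:crude}.

\begin{proposition}\label{prop:haagerup}
If $T$ has type $(r,s)$, then
\[
\norm{\Op(T)\Pi_N}^2\le\norm T^2+C_{r,s}\,N^{r+s}\,v(T)^2 .
\]
\end{proposition}

\begin{proof}
Expand $\Op(T^*)\Op(T)$ by \eqref{eq:wick}. Each crossing term has at most $2(r+s)$ legs. By Lemma~\ref{lem:contract}(b) and \eqref{eq:crude}, its norm on $\Pi_N\cH$ is at most $C_{r,s}N^{r+s}v(T)^2$.

The leading term is $\Op(T^*T)=\Op(\widetilde T)^*\Op(\widetilde T)$. Here $\widetilde T$ is the array $T$, regarded as a kernel of type $(0,s)$ with row index $(\alpha,\bi)$. Note that $v(\widetilde T)\le v(T)$. Since $\Op(\widetilde T)$ lowers the level,
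\[
\norm{\Op(\widetilde T)\Pi_N}^2\le\norm{\Pi_N\Op(\widetilde T)\Op(\widetilde T^*)\Pi_N}.
\]
Apply \eqref{eq:wick} once more. The leading term is now the constant matrix $TT^*$, of norm $\norm T^2$. The crossing terms contribute at most $C_sN^sv(T)^2$.
\end{proof}

By \eqref{eq:YOp}, it follows that
\begin{equation}\label{eq:YN}
\norm{Y\Pi_N}\le\sum_{r+s\le q}\sigma_{r,s}+CvN^{q/2}.
\end{equation}

Let $B_Y:=\sum_{k=1}^q\Op(T_{k,0})$ be the creation part of $Y$.

\begin{proposition}\label{prop:toeplitz}
We have
\begin{equation}\label{eq:mixed}
\norm{(Y-f_0-B_Y-B_Y^*)\Pi_N}\le C(R+vN^{q/2}).
\end{equation}
Moreover, for every $b\in M_d$,
\begin{equation}\label{eq:toeplitz}
\norm{\Pi_N(B_Y^*bB_Y-\eta(b))\Pi_N}\le C\bigl(\Theta+\sigma vN^{q/2}+v^2N^q\bigr)\norm b .
\end{equation}
\end{proposition}

\begin{proof}
The first bound is Proposition~\ref{prop:haagerup}, applied to the terms of \eqref{eq:YOp} with $r,s\ge1$.

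For the second, let $\norm b\le1$ and expand $\Op(T_{k,0}^*)\Op(bT_{l,0})$ by \eqref{eq:wick}. Since $v(bT_{l,0})\le v(T_{l,0})$, the crossing terms contribute at most $Cv^2N^q$.

For $k=l$, the leading term is $k!\sum_\bi f_k[\bi]\,b\,f_k[\bi]$. These terms add up to $\eta(b)$.

For $k<l$, the leading term is a constant multiple of $\Op(U)$, where $U$ has type $(l-k,0)$ and $U[\bi]=\sum_\bl f_k[\bl]\,b\,f_l[\bl,\bi]$. By the product formula, $J_{l-k}(I_k(f_k)bI_l(f_l))$ is a constant multiple of $I_{l-k}(U)$. Hence
\[
\norm U=\Bigl\lVert\sum_\bi U[\bi]^*U[\bi]\Bigr\rVert^{1/2}\le C\Theta .
\]
Lemma~\ref{lem:contract}(a) gives $v(U)\le C\sigma v$. So Proposition~\ref{prop:haagerup} bounds this term by $C(\Theta+\sigma vN^{q/2})$. The case $k>l$ follows by taking adjoints.
\end{proof}

\subsection{Reduction to bounded degree}

\begin{proposition}\label{prop:degree}
For every $q$ and $\varepsilon>0$ there are $K$ and $C$, depending only on $q$ and $\varepsilon$, with the following property. If $Y$ is as in \eqref{eq:Y}, $\sigma\le1$, $N\ge K$ and $CvN^C\le1$, then
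\[
\norm{\Pi_NY\Pi_N}\le\norm{\Pi_KY\Pi_K}+\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $m$ be an even integer, to be chosen at the end, and put $k=mq$ and $K=2k$. In this proof, $C$ may depend on $q$ and $m$. We may assume that $v\le1$.

Call an operator \emph{admissible} if it is a sum of at most $C$ operators $\Op(T)$, each with at most $C$ legs, $\sigma(T)\le C$ and $v(T)\le Cv$. The matrix $Y$ is admissible. By \eqref{eq:wick} and Lemma~\ref{lem:contract}(a), so is any product of boundedly many admissible operators.

\emph{Step 1: level-preserving operators.} Let $W=\sum_{r\le k}\Op(T_r)$ be admissible and self-adjoint, with $T_r$ of type $(r,r)$. We claim that, for some integer $n=n(k)$,
\begin{equation}\label{eq:core}
\norm{W\Pi_N}\le2\norm{W\Pi_k}+(CvN^C)^{1/n}.
\end{equation}

The leading term of a product of kernels of types $(r,r)$ and $(r',r')$ has type $(r\vee r',r\vee r')$. Multiply $n$ copies of $W$ and discard the crossing terms after each multiplication. This produces an admissible operator $W_n=\sum_{r\le k}\Op(T_{n,r})$, with $T_{n,r}$ of type $(r,r)$. By Lemma~\ref{lem:contract}(b) and \eqref{eq:crude},
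\[
\norm{(W^n-W_n)\Pi_N}\le Cv^2N^C .
\]

By \eqref{eq:level}, the restriction of $W_n$ to $\cH_r$ equals $T_{n,r}+\sum_{r'<r}\binom r{r'}\Sym(T_{n,r'}\otimes1)$. Induction on $r$ gives $\sum_{r\le k}\norm{T_{n,r}}\le\kappa\norm{W_n\Pi_k}$, where $\kappa$ depends on $k$ \emph{but not on $n$}. Proposition~\ref{prop:haagerup} now yields
\[
\norm{W\Pi_N}^n=\norm{W^n\Pi_N}
\le\sum_{r\le k}\norm{T_{n,r}}+CvN^C
\le\kappa\norm{W\Pi_k}^n+CvN^C .
\]
Choosing $n$ with $\kappa\le2^n$ proves \eqref{eq:core}.

\emph{Step 2: averaging.} Write $Y^m=\sum_{|j|\le k}Z_j$, where $Z_j$ collects the terms of type $(r,s)$ with $r-s=j$. Let $U_\theta$ act on $\cH_l$ as multiplication by $e^{\mathrm il\theta}$. Then $Z_j$ is the average over $\theta\in[0,2\pi]$ of $e^{-\mathrm ij\theta}U_\theta Y^mU_\theta^*$. With $a:=\norm{\Pi_KY\Pi_K}$, we get
\[
\norm{Z_j\Pi_k}\le\norm{Y^m\Pi_k}=\norm{(\Pi_KY\Pi_K)^m\Pi_k}\le a^m .
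\]
Step 1 applies to $W=Z_j^*Z_j$ and gives $\norm{Z_j\Pi_N}^2\le2a^{2m}+(CvN^C)^{1/n}$.

For a unit vector $\psi\in\Pi_N\cH$, Jensen's inequality gives $|\ip\psi{Y\psi}|^m\le\ip\psi{Y^m\psi}$. Therefore
\[
\norm{\Pi_NY\Pi_N}\le(4mq+2)^{1/m}\bigl(a+(CvN^C)^{1/(2mn)}\bigr).
\]
By \eqref{eq:YN}, $a$ is bounded in terms of $q$ alone once $vK^{q/2}\le1$. Choose $m$ large in terms of $q$ and $\varepsilon$, and then require $vN^C$ to be small.
\end{proof}

\section{Spectra and test vectors of finite degree}\label{sec:spectra}

\subsection{From the random spectrum to a deterministic problem}

\begin{lemma}\label{lem:conc}
Let $\varphi$ be a real function on Hermitian matrices that is $1$-Lipschitz for the operator norm. If $N\ge L_d$, then
\[
\norm{\varphi(Y)-\E\varphi(Y)}_{L^{2N}}\le CvN^{q/2}.
\]
\end{lemma}

\begin{proof}
Regard $\Gamma=DY$ as a random matrix with $d^2$ rows, indexed by $(\alpha,\beta)$, and with columns indexed by the basis of $\fH$. Since $\varphi$ is also $1$-Lipschitz for the Hilbert--Schmidt norm, $\norm{D\varphi(Y)}_\fH\le\norm\Gamma$.

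The entries of $\Gamma$ have degree at most $q-1$. Expand $\Gamma$ as in \eqref{eq:YOp}. Each of its kernels has norm at most $Cv$, because $\alpha$ and $\beta$ lie on one side of the flattening and the other side contains a leg. By \eqref{eq:crude}, both $\Gamma$ and $\Gamma^*$ have norm at most $CvN^{(q-1)/2}$ on vectors of degree at most $qN$. Apply $N$ alternating factors $\Gamma^*,\Gamma,\dots$ to each of the $d^2$ constant basis vectors. This gives
\[
\E\norm\Gamma^{2N}\le\E\Tr(\Gamma\Gamma^*)^N\le d^2\bigl(CvN^{(q-1)/2}\bigr)^{2N}.
\]
Since $d^{1/N}\le e$, the lemma follows from \eqref{eq:poincare}.
\end{proof}

\begin{proposition}\label{prop:random}
Let $N\ge L_d$ and $0\le\Lambda'\le C_0(\sigma+vN^{q/2})$. Then
\[
\E\sup_{|\lambda|\le\Lambda'}\bigl|\dist(\lambda,\spec Y)-\varrho_N(\lambda)\bigr|
\le C\Bigl(\frac{\sigma L_d}N+vN^{q/2}\Bigr),
\]
where $C$ depends only on $q$ and $C_0$.
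\end{proposition}

\begin{proof}
Put $F_\lambda=\dist(\lambda,\spec Y)$, which is a $1$-Lipschitz function of $Y$. The functions $F_\lambda$, $\E F_\lambda$ and $\varrho_N(\lambda)$ are $1$-Lipschitz in $\lambda$. Lemma~\ref{lem:conc}, applied at $2N+1$ equally spaced points, gives
\[
\E\sup_{|\lambda|\le\Lambda'}|F_\lambda-\E F_\lambda|\le CvN^{q/2}+2\Lambda'/N .
\]
It therefore suffices to compare $\E F$ and $\varrho$, where $F=F_\lambda$ and $\varrho=\varrho_N(\lambda)$ for a fixed $\lambda$.

\emph{Upper bound.} Let $\psi\in\Pi_N\cH$ be a unit vector. Since $F|\psi|\le|(Y-\lambda)\psi|$ pointwise, we have $\E[F|\psi|^2]\le\norm{(Y-\lambda)\psi}_{L^2}$. Let $p'$ be the exponent conjugate to $2N$. By \eqref{eq:hyper}, the $L^{p'}$ norm of $|\psi|^2$ is at most $(2p'-1)^N\le e^2$. H\"older's inequality and Lemma~\ref{lem:conc} give
\[
\E F\le\E[F|\psi|^2]+CvN^{q/2}.
\]
Taking the infimum over $\psi$, we obtain $\E F\le\varrho+CvN^{q/2}$.

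\emph{Lower bound.} By \eqref{eq:YN}, we may choose $L$ with $\norm{(Y-\lambda)\Pi_N}<L\le C(\sigma+vN^{q/2})$. Let $m=\lfloor N/(2q)\rfloor$. If $m=0$, the bound $\varrho\le L$ is enough, so assume $m\ge1$.

Let $\mu$ be the mean spectral distribution of $(Y-\lambda)^2$. If $h$ is a real polynomial of degree at most $m$, the columns of $h((Y-\lambda)^2)$ belong to $\Pi_N\cH$. Hence
\[
\varrho^2\int h^2\,d\mu\le\int x\,h(x)^2\,d\mu(x)\le L^2\int h^2\,d\mu .
\]
Let $J$ be the compression of multiplication by $x$ to the space of these polynomials in $L^2(\mu)$. The last display says that $\spec J\subset[\varrho^2,L^2]$. Since $h=h(J)1$, it follows that
\[
\int h^2\,d\mu\le\max_{[\varrho^2,L^2]}h^2 .
\]

Take for $h$ the Chebyshev polynomial of degree $m$, evaluated at $(L^2+\varrho^2-2x)/(L^2-\varrho^2)$. Then $|h|\le1$ on $[\varrho^2,L^2]$. If $0<t\le\varrho$ and $x\le(\varrho-t)^2$, the argument is at least $1+2t^2/L^2$, so
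\[
h(x)\ge\tfrac12(1+2t/L)^m\ge\tfrac12e^{mt/L}.
\]
Therefore
\[
\Pp(F\le\varrho-t)\le d\,\mu\bigl([0,(\varrho-t)^2]\bigr)\le4d\,e^{-2mt/L}.
\]
For $t>\varrho$ this probability is zero. With $t=L\log(8d)/(2m)$, it is at most $1/2$. Thus $\E F\ge\varrho-t-2\E|F-\E F|$. Finally, $t\le C(\sigma L_d/N+vN^{q/2})$ because $N\geq L_d$, and Lemma~\ref{lem:conc} completes the proof.
\end{proof}

\subsection{Stability of the free model}\label{sec:stability}

We now show that the relation $\ell^*b\ell=\eta(b)$ determines the spectrum of $\Yf$ in a stable way.

\begin{proposition}\label{prop:stability}
Assume $\sigma\le1$. There are $c,C>0$, depending only on $q$, such that the following holds for $0<\delta\le c$. Let $\mathcal K$ be a Hilbert space, and let $B$ be a bounded operator on $\C^d\otimes\mathcal K$ such that
\begin{equation}\label{eq:approx}
\norm{B^*bB-\eta(b)}\le c\,\delta^8\norm b,\qquad b\in M_d.
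\end{equation}
Put $Y_B=f_0+B+B^*$.
\begin{enumerate}
\item[(a)] We have $\spec Y_B\subset\spec\Yf+[-\delta,\delta]$.
\item[(b)] Let $\omega\in\mathcal K$ be a unit vector with $B^*(\C^d\otimes\omega)=0$, and let $\lambda\in\spec\Yf$. Then there is $\psi\ne0$ with $\norm{(Y_B-\lambda)\psi}\le C\delta\norm\psi$. It can be chosen in the span of the vectors $b_0Bb_1\cdots Bb_k(u\otimes\omega)$ with $k\le C\delta^{-3}$, $b_i\in M_d$ and $u\in\C^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=\lambda+\mathrm iy$ with $y>0$, and put
\[
G=G(z),\qquad P=-y^{-1}\Imm G,\qquad Q=1+\eta(P).
\]
The matrix $P$ is the compression of $|z-\Yf|^{-2}$ to the vacuum. Hence $P\geq0$ and $\norm P\le\dist(z,\spec\Yf)^{-2}$. Taking imaginary parts in \eqref{eq:dyson} gives
\begin{equation}\label{eq:lyap}
P=G^*QG=GQG^*.
\end{equation}
Equation \eqref{eq:dyson} also gives the factorization
\begin{equation}\label{eq:factor}
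z-Y_B=(1-B^*G)\,G^{-1}(1-GB)-E,\qquad E:=B^*GB-\eta(G).
\end{equation}

\emph{A resolvent bound.} Suppose that $\norm P\le\delta^{-2}$. Then $1\le Q\le C\delta^{-2}$, and $\norm G\le\delta^{-1}$ by \eqref{eq:lyap}. In particular, $\norm E\le c\delta^7$. By \eqref{eq:lyap} and \eqref{eq:approx},
\[
(GB)^*Q(GB)=B^*PB\le\eta(P)+\tfrac12=Q-\tfrac12\le\Bigl(1-\frac1{2\norm Q}\Bigr)Q .
\]
The same inequality holds for $G^*B$. Consequently, for some $c_1>0$ depending only on $q$,
\begin{equation}\label{eq:powers}
\norm{(GB)^k}+\norm{(G^*B)^k}\le C\delta^{-1}(1-c_1\delta^2)^k,\qquad k\geq0 .
\end{equation}
So $1-GB$ and $1-B^*G$ have inverses of norm at most $C\delta^{-3}$. The product in \eqref{eq:factor} therefore has an inverse of norm at most $\frac12C_1\delta^{-7}$, where $C_1\ge2$ depends only on $q$. Take $c\le1/C_1$. A Neumann series then shows that
\begin{equation}\label{eq:resolvent}
\norm P\le\delta^{-2}\quad\Longrightarrow\quad\norm{(z-Y_B)^{-1}}\le C_1\delta^{-7}.
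\end{equation}

(a) If $\dist(\lambda,\spec\Yf)>\delta$, then \eqref{eq:resolvent} applies for every $y>0$. Letting $y\downarrow0$ gives $\lambda\notin\spec Y_B$.

(b) Since $\lambda\in\spec\Yf$, we have $\norm{(z-\Yf)^{-1}}=1/y$. Apply \eqref{eq:resolvent} to $B=\ell$. It shows that $\norm P>\delta^{-2}$ whenever $y<\delta^7/C_1$. On the other hand, $\norm P\le\delta^{-2}$ at $y=\delta$. By continuity, there is $y\in[\delta^7/C_1,\delta]$ with $\norm P=\delta^{-2}$. For this $y$, we have $\norm E\le y$.

Choose a unit vector $u$ with $\ip u{Pu}=\delta^{-2}$, and set
\[
\psi_0:=\sum_{k\ge0}(GB)^k(Gu\otimes\omega).
\]
Because $B^*$ vanishes on $\C^d\otimes\omega$, \eqref{eq:factor} gives
\[
(z-Y_B)\psi_0=u\otimes\omega-E\psi_0,\qquad \ip{u\otimes\omega}{\psi_0}=\ip u{Gu}.
\]
Take the inner product of the first identity with $\psi_0$, and then the imaginary part. We find
\[
\bigl|\,y\norm{\psi_0}^2-y\delta^{-2}\bigr|\le\norm E\norm{\psi_0}^2\le y\norm{\psi_0}^2 .
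\]
Hence $\norm{\psi_0}^2\ge\delta^{-2}/2$, and
\[
\norm{(\lambda-Y_B)\psi_0}\le1+2y\norm{\psi_0}\le4\delta\norm{\psi_0}.
\]
By \eqref{eq:powers}, truncating the series at $k\le C\delta^{-3}$ changes $\psi_0$ by a vector of norm at most $1$. Since $\norm{\lambda-Y_B}\le C$, the truncated vector has the required properties.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The norm and the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $u_1,\dots,u_d$ be the standard basis of $\C^d=\cH_0$. Each factor $Y$ raises the degree by at most $q$, so
\[
\E\norm Y^{2p}\le\E\Tr Y^{2p}=\sum_{\alpha=1}^d\norm{Y^pu_\alpha}_{\cH}^2\le d\,\norm{Y\Pi_{qp}}^{2p}.
\]
Now apply \eqref{eq:YN}. For the last assertion, take $p=\lceil L_d/\varepsilon\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, assume $\sigma=1$. We may also assume $v>0$, since otherwise $Y$ is deterministic. By Theorem~\ref{thm:norm},
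\[
\Lambda':=\max\{\E\norm Y,\norm{\Yf}\}\le C .
\]
Put $\delta=A\bigl(\Theta^{1/8}+\widehat v^{\,1/(2q+8)}\bigr)$, where $A\ge1$ will be chosen in terms of $q$. If $\delta$ exceeds the constant $c$ of Proposition~\ref{prop:stability}, the claim follows from $\Lambda'\le C$. Assume therefore that $\delta\le c$.

Let $N=\lceil C_2\delta^{-3}L_d\rceil$, where $C_2\geq1$ is at least $q$ times the constant $C$ of Proposition~\ref{prop:stability}. Then
\begin{equation}\label{eq:choice}
\Theta\le A^{-1}\delta^8,\qquad
vN^{q/2}\le C\,\widehat v\,\delta^{-3q/2}\le CA^{-1}\delta^8,\qquad
L_d/N\le\delta .
\end{equation}

The relation \eqref{eq:toeplitz} holds only up to level $N$, so we continue $B_Y$ by a free creation operator. On $\cH\otimes\Phi$, let $\Pi$ be the tensor product of $\Pi_N$ and the projection on the vacuum of $\Phi$. Set
\[
B:=B_Y\Pi+\ell(1-\Pi).
\]
The projection $\Pi$ commutes with $M_d$. The range of $B_Y\Pi$ lies in the vacuum sector of $\Phi$, and the range of $\ell$ is orthogonal to that sector. Hence
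\[
B^*bB-\eta(b)=\Pi\bigl(B_Y^*bB_Y-\eta(b)\bigr)\Pi .
\]
By \eqref{eq:toeplitz} and \eqref{eq:choice}, condition \eqref{eq:approx} holds if $A$ is large enough.

Identify the range of $\Pi$ with $\Pi_N\cH$. On this space, $Y_B$ coincides with $f_0+B_Y+B_Y^*$. By \eqref{eq:mixed} and \eqref{eq:choice},
\begin{equation}\label{eq:compare}
\norm{(Y-Y_B)\psi}\le C(R+\delta)\norm\psi,\qquad\psi\in\Pi_N\cH .
\end{equation}
Together with Proposition~\ref{prop:stability}(a), this gives, for every real $\lambda$,
\[
\varrho_N(\lambda)\ge\dist(\lambda,\spec Y_B)-C(R+\delta)\ge\dist(\lambda,\spec\Yf)-C(R+\delta).
\]

For the reverse inequality, apply Proposition~\ref{prop:stability}(b), with $\omega$ the tensor product of the constant function $1$ and the vacuum of $\Phi$. Each factor $B$ raises the degree by at most $q$. By the choice of $N$, the resulting vector $\psi$ belongs to $\Pi_N\cH$. So \eqref{eq:compare} gives $\varrho_N\le C(R+\delta)$ on $\spec\Yf$. As $\varrho_N$ is $1$-Lipschitz, we conclude that
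\[
\sup_{\lambda\in\mathbb R}\bigl|\varrho_N(\lambda)-\dist(\lambda,\spec\Yf)\bigr|\le C(R+\delta).
\]

Finally,
\[
d_{\mathrm H}(\spec Y,\spec\Yf)\le
\sup_{|\lambda|\le\Lambda'}\bigl|\dist(\lambda,\spec Y)-\dist(\lambda,\spec\Yf)\bigr|+2(\norm Y-\Lambda')_+ .
\]
By Proposition~\ref{prop:random}, Lemma~\ref{lem:conc} and \eqref{eq:choice}, the right-hand side has expectation at most $C(R+\delta)$. This proves the first assertion.

The matrix $\Yg$ has the same free model as $Y$, and it has $R=\Theta=0$. Its parameter $\sigma$ is at most $\sqrt q$. Its parameter $v^2$ is the norm of the covariance matrix of the entries of $Y$, which is at most
\[
\sum_{k=1}^qk!\,\norm{f_k}^2_{(\alpha,\beta\,|\,\bj)}\le Cv^2 .
\]
The second assertion follows by applying the first to $\Yg$ and using the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $\sigma=1$, and let $|\lambda|\le\Lambda$. By \eqref{eq:YN}, there is $L=L(q)$ such that $\norm{(Y-\lambda)\Pi_N}\le L$ whenever $vN^{q/2}\le1$. Put $Z=L^2-(Y-\lambda)^2$. For such $N$, the operator $\Pi_NZ\Pi_N$ is nonnegative, and
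\[
\varrho_N(\lambda)^2=L^2-\norm{\Pi_NZ\Pi_N}.
\]
By the product formula and Lemma~\ref{lem:contract}(a), $Z$ is a Hermitian matrix of the form \eqref{eq:Y}, of degree at most $2q$. Its parameters are bounded by $C$ and $Cv$.

Apply Proposition~\ref{prop:degree} to a constant multiple of $Z$. It provides $K$ and $C'$, depending only on $q$ and $\varepsilon$, such that
\[
0\le\varrho_K(\lambda)^2-\varrho_N(\lambda)^2\le\varepsilon^2/4
\qquad\text{whenever $N\ge K$ and $C'vN^{C'}\le1$.}
\]
In that case $|\varrho_K(\lambda)-\varrho_N(\lambda)|\le\varepsilon/2$, uniformly in $|\lambda|\le\Lambda$.

Take $N=\lceil AL_d\rceil$, where $A\geq K$ is large in terms of $q$ and $\varepsilon$. If the constant in the hypothesis of the theorem is large enough, then $C'vN^{C'}\le1$, and the bound in Proposition~\ref{prop:random} is at most $\varepsilon/2$. The theorem follows.
\end{proof}

\subsection{Optimal rate for the spectral moments}

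\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Odd moments of the free model vanish, and
\[
\tau\bigl((\Yf)^4\bigr)=\tr\eta(1)^2+\tr\eta(\eta(1))=2\tr\bigl((\E Y^2)^2\bigr).
\]
Taking $j=3$ and $j=4$ in the definition of $d_k$ gives the lower bound.

For the upper bound, constants may depend on $q$ and $k$. By the diagram formula \cite{Ja}, $\E\tr(b_1Y\cdots b_jY)$ is a finite sum over loopless multigraphs on $j$ vertices placed on a circle, with all degrees equal to $q$. The value of a graph is obtained by summing the matrix indices of the kernels $b_if$ around the circle, and their legs along the edges. The result is multiplied by $d^{-1}$ and by the number of leg pairings that realize the graph.

By Lemma~\ref{lem:contract}(a), the vertices in any arc of the circle contract to a kernel $U$ with
\begin{equation}\label{eq:arc}
\sigma(U)\le C,\qquad v(U)\le Cv,\qquad \norm U_\HS\le\sqrt d\,\sigma(U)\le C\sqrt d ,
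\end{equation}
where $\norm U_\HS$ is the $\ell^2$ norm of the array.

\emph{Step 1: graphs with a crossing.} Suppose that two edges cross. Divide the circle into four consecutive arcs, each containing one of their endpoints, and let $U_1,\dots,U_4$ be the corresponding kernels. The kernels $U_1$ and $U_3$ share at least one leg. Summing over their shared legs gives an array of $\ell^2$ norm at most $v(U_1)\norm{U_3}_\HS\le Cv\sqrt d$. The same holds for $U_2$ and $U_4$. The value of the graph is a constant times $d^{-1}$ times the pairing of these two arrays. It is therefore $O(v^2)$.

\emph{Step 2: the fourth cumulant.} The graphs without crossings whose components all have two vertices add up to $\tau(b_1\Yf\cdots b_j\Yf)$.

For $j=4$, the remaining graphs without crossings are connected. Such a graph has at most one of the two diagonals, and counting degrees shows that it has neither. It is therefore a cycle with edge multiplicities $r,q-r,r,q-r$, where $1\le r\le q-1$. This cycle is realized by $(q!)^4/(r!(q-r)!)^2$ pairings. Taking all $b_i=1$ and using Step 1, we get
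\begin{equation}\label{eq:kappa}
\kappa:=\frac1d\sum_{r=1}^{q-1}\Tr\bigl((T_{r,q-r}T_{r,q-r}^*)^2\bigr)\le\Delta_4+Cv^2 .
\end{equation}

Now consider two copies of $f$, separated by a matrix $b$ and joined by $r$ edges, with $1\le r\le q-1$. They contract to a constant multiple of $T_{r,q-r}^*(b\otimes1)T_{r,q-r}$. By H\"older's inequality for Schatten norms, this array has $\ell^2$ norm at most
\begin{equation}\label{eq:pair}
C\norm b\sqrt{d\kappa}.
\end{equation}
The third moment vanishes for odd $q$. For even $q$, it is given by a triangle with multiplicities $q/2$. Then \eqref{eq:arc} and \eqref{eq:pair} give $\Delta_3\le C\sqrt\kappa$. With \eqref{eq:kappa}, this proves the last inequality of the theorem.

\emph{Step 3: the other graphs without crossings.} Such a graph has a component with at least three vertices. Every other component lies in a gap between two consecutive vertices of this one. By \eqref{eq:arc}, the contents of each gap contract to a matrix of norm at most $C$. We may thus assume that the graph is connected, at the cost of replacing the $b_i$ by matrices of norm at most $C$.

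If the graph has three vertices, its value is at most $C\Delta_3$ in modulus. Suppose that it has at least four. Every vertex then has at least two distinct neighbors, since a bundle of $q$ edges would form a component by itself.

We claim that there are two disjoint pairs of consecutive vertices, each joined by at least one edge. Call an edge between nonconsecutive vertices a chord. If there is no chord, the graph is a cycle and the claim is clear. Otherwise, fix a chord. In each of the two closed arcs that it cuts off, choose a chord that spans the fewest vertices of that arc, and then a vertex strictly between its endpoints. By minimality and the absence of crossings, this vertex lies on no chord. It is therefore joined to both adjacent vertices. The two vertices $x$ and $y$ obtained in this way are not consecutive. So $\{x,x+1\}$ and $\{y,y+1\}$ are the required pairs.

Each pair is joined by between $1$ and $q-1$ edges, so it contracts to an array satisfying \eqref{eq:pair}. Let $U_1$ and $U_2$ be the kernels of the two arcs that separate the pairs. Start from the array of the first pair, apply $U_1$, then apply $U_2$, and pair the result with the array of the second pair. Each $U_i$ acts through a flattening that separates its row index from its column index, and so has norm at most $C$. The value of the graph is therefore at most $Cd^{-1}(\sqrt{d\kappa})^2=C\kappa$ in modulus.

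Adding the contributions of all graphs and using \eqref{eq:kappa}, we obtain $d_k(Y)\le C(\Delta_3+\Delta_4+v^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fourth}]
Since $\eta(1)=1$, the moments of the free model are those of the semicircle law. If $\E\tr Y_n^4\to2$, then $\Delta_4\to0$. Theorem~\ref{thm:moments}, applied after a fixed rescaling, gives $\Delta_3\to0$ and the convergence of all moments. This implies weak convergence.

Conversely, the diagram formula and \eqref{eq:arc} show that $\E\tr Y_n^6$ is bounded. Weak convergence of the mean spectral distribution therefore implies convergence of its fourth moment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} A. Ambainis, A. W. Harrow and M. B. Hastings, Random tensor theory: extending random matrix theory to mixtures of random product states, \emph{Comm. Math. Phys.} 310 (2012).

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023).

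\bibitem{BCSvH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel, Matrix concentration inequalities and free probability II. Two-sided bounds and applications, arXiv:2406.11453.

\bibitem{BLNvH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel, Matrix chaos inequalities and chaos of combinatorial type, \emph{Proc. 57th ACM Symposium on Theory of Computing} (2025).

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, \emph{ALEA} 9 (2012).

\bibitem{Bo} M. Bo\.zejko, Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 2 (1999).

\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, \emph{Geom. Funct. Anal.} 34 (2024).

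\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. Z. R\'acz, Testing for high-dimensional geometry in random graphs, \emph{Random Structures Algorithms} 49 (2016).

\bibitem{Bu} A. Buchholz, Norm of convolution by operator-valued functions on free groups, \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.

\bibitem{CL} Z. Chen and X.-D. Li, Fourth-moment theorems for sums of multiple Wigner integrals, arXiv:2611.11415.

\bibitem{Cu} J. Cuntz, Simple $C^*$-algebras generated by isometries, \emph{Comm. Math. Phys.} 57 (1977).

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati, Optimal local central limit theorems on Wiener chaos, arXiv:2511.21496.

\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993).

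\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005).

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, Superconvergence phenomenon in Wiener chaoses, \emph{Ann. Probab.} 52 (2024).

\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{JL} T. Jiang and D. Li, Approximation of rectangular beta-Laguerre ensembles and large deviations, \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{KNPS} T. Kemp, I. Nourdin, G. Peccati and R. Speicher, Wigner chaos and the fourth moment, \emph{Ann. Probab.} 40 (2012).

\bibitem{Le} F. Lehner, Computing norms of free operators with matrix coefficients, \emph{Amer. J. Math.} 121 (1999).

\bibitem{NP12} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

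\bibitem{NP15} I. Nourdin and G. Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{NZ} I. Nourdin and G. Zheng, Asymptotic behavior of large Gaussian correlated Wishart matrices, \emph{J. Theoret. Probab.} 35 (2022).

\bibitem{NuP} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005).

\bibitem{PT} G. Peccati and C. A. Tudor, Gaussian limits for vector-valued multiple stochastic integrals, \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer, 2005.

\bibitem{Pim} M. V. Pimsner, A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$, \emph{Fields Inst. Commun.} 12 (1997).

\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, \emph{Lecture Notes in Math.} 1206, Springer, 1986.

\bibitem{Tr} J. A. Tropp, Second-order matrix concentration inequalities, \emph{Appl. Comput. Harmon. Anal.} 44 (2018).

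\end{thebibliography}

\end{document}
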